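\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\DB}{\mathbb{D}}
\newcommand{\TB}{\mathbb{T}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\MU}{\vec{\mu}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\diff}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem \ref{thm:Model}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclic $m$-isometries, and Dirichlet integrals\\ as boundary terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rydhe's model theorem for cyclic $m$-isometries. One application of Green's formula turns a Dirichlet integral of any order, weighted by any distribution, into a boundary term. The action of the shift on such integrals is then given by the product rule. The theorem follows because a Hermitian form on the polynomials is determined by its first row and its increment under the shift.
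\end{abstract}

\section{Introduction}\label{sec:Introduction}

Let $T$ be a bounded linear operator on a complex Hilbert space $\HC$, and put
\[
\beta_n(T)=\sum_{j=0}^n(-1)^{n-j}\binom{n}{j}T^{*j}T^{j},\quad n\ge 0.
\]
Fix an integer $m\ge1$. One calls $T$ an \textit{$m$-isometry} if $\beta_m(T)=0$, and a vector $e$ \textit{cyclic} for $T$ if the span of $e,Te,T^2e,\ldots$ is dense in $\HC$.

These operators go back to Agler \cite{Agler}. Richter \cite{Richter} represented every cyclic analytic $2$-isometry as multiplication by $z$ on a harmonically weighted Dirichlet space. For general $m$, Agler and Stankus \cite[Theorem 3.23]{AS} found a model built from differential operators on the unit circle $\TB$. Rydhe \cite{Rydhe} then gave a model built, like Richter's, from Dirichlet integrals over the unit disc $\DB$. His theorem is the subject of this note.

Write $\DC_a$ for the analytic functions on $\DB$ that are smooth up to the boundary, $\DC'$ for the distributions on $\TB$, and $P_\mu$ for the Poisson extension of $\mu\in\DC'$. For $f,g\in\DC_a$, the polarized \textit{weighted Dirichlet integrals} are
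\begin{align*}
\DC_{\mu,0}(f,g)&=\lim_{r\to1^-}\frac{1}{2\pi}\int_0^{2\pi}(f\conj gP_\mu)(re^{i\theta})\diff\theta,\\
\DC_{\mu,n}(f,g)&=\lim_{r\to1^-}\frac{1}{n!(n-1)!\pi}\int_{r\DB}f^{(n)}\conj{g^{(n)}}\,P_\mu\,(1-|z|^2)^{n-1}\diff A,\quad n\ge1,
\end{align*}
where $\mathrm{d}A$ is area measure. The existence of these limits is proved below. We set $\DC_{\mu,n}=0$ for $n<0$. To a tuple $\MU=(\mu_0,\ldots,\mu_{m-1})\in(\DC')^m$ we attach the form
\[
\langle f,g\rangle_{\MU}=\sum_{n=0}^{m-1}\DC_{\mu_n,n}(f,g),\qquad \|f\|_{\MU}^2=\langle f,f\rangle_{\MU}.
\]
The tuple is \textit{normalized} if $\hat\mu_0(0)=1$, and \textit{allowable} if, for some $C>0$,
\begin{equation}\label{eq:Allowable}
0\le\|zf\|_{\MU}^2\le C^2\|f\|_{\MU}^2,\quad f\in\DC_a.
\end{equation}
In the allowable case the form is positive semi-definite. Dividing out its null space and completing gives a Hilbert space $\DC_{\MU}^2$, on which multiplication by $z$ induces a bounded operator $M_{\MU}$. We shall prove the following result, which is \cite[Theorem 3.1]{Rydhe}:

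\begin{theorem*}
\begin{enumerate}[(i)]
\item For every normalized allowable $\MU\in(\DC')^m$, the operator $M_{\MU}$ is a bounded $m$-isometry, and $1$ is a cyclic unit vector for it.
\item Let $T$ be a bounded $m$-isometry on $\HC$, and $e$ a cyclic unit vector. The formula
\[
\hat\mu_n(k)=\conj{\hat\mu_n(-k)}=\langle\beta_n(T)e,T^ke\rangle_\HC,\quad k\ge0,\ 0\le n<m,
\]
defines a normalized allowable $\MU\in(\DC')^m$, and some unitary $U:\HC\to\DC_{\MU}^2$ satisfies $T=U^*M_{\MU}U$ and $Ue=1$.
\item Two bounded $m$-isometries $T_j$ on $\HC_j$, with cyclic vectors $e_j$, $j=1,2$, have the same tuple if and only if some unitary $U:\HC_1\to\HC_2$ satisfies $T_1=U^*T_2U$ and $Ue_1=e_2$.
\end{enumerate}
\end{theorem*}

The proof in \cite{Rydhe} is a computation with Taylor coefficients. On the side of the model, a triple series is integrated term by term, and Beta integrals and two convergence theorems lead to a double series for $\DC_{\mu,n}$. On the side of the operator, an induction and a binomial inversion express $T^{*k}T^k$ through the $\beta_n(T)$. The two are then matched by means of a smooth functional calculus. Ghara, Gupta and Reza \cite[Section 2]{GGR} use the same double series for operator-valued measures. Kujur and Reza \cite{KR} extend the theorem to a larger class of operators, starting from polyharmonic Green functions and the local Douglas formula of \cite{GGR2}.

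We evaluate the Gram matrix on neither side. The point is that a harmonic weight is the sum of an analytic and an anti-analytic one, and that for an analytic weight the integrand is an exact $\bar\partial$-derivative. Green's formula then gives
\begin{equation}\label{eq:Idea}
\DC_{\mu,n}(f,g)=\frac{1}{n!}\,\mu\big(z^nf^{(n)}\conj g\big)\qquad\text{when $P_\mu$ is analytic.}
\end{equation}
This shows at once that the limit exists, that it is continuous on $\DC_a$, and, by the product rule, how it changes under the shift. Apart from a trivial boundary condition, nothing else about Dirichlet integrals is needed.

\begin{remark}
The tools are old. For $P_\mu=1$, \eqref{eq:Idea} is a classical Littlewood--Paley type identity for the Hardy space pairing. Green's theorem was used by Chavan, Gupta and Reza \cite{CGR} to obtain Richter's first order shift formula on the ball. The shift identity in Proposition \ref{prop:Shift} is \cite[Proposition 3.4]{Rydhe}, and only its proof differs. Lemma \ref{lemma:Uniqueness} is the uniqueness principle behind the slope and intercept of \cite{AS}, and behind the expansion of $T^{*k}T^k$ in \cite{Rydhe}. What we add is the use of \eqref{eq:Idea}, for all orders and distributional weights, as the basis of the proof.
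\end{remark}

Section \ref{sec:Preliminaries} fixes notation, and Section \ref{sec:Model} contains the proof. No result from the papers cited above is used in either. In Section \ref{sec:AS} we relate \eqref{eq:Idea} to the Agler--Stankus model, and we close with two remarks in Section \ref{sec:Remarks}.

\section{Notation and preliminaries}\label{sec:Preliminaries}

Forms are linear in the first argument and conjugate linear in the second. The space $\DC_a$ carries the topology of uniform convergence of all derivatives. The analytic polynomials $\PC$ are dense in it, since the Taylor coefficients of $f\in\DC_a$ decay faster than any power.

The Fourier coefficients $\hat\mu(k)=\mu(\zeta^{-k})$ identify $\DC'$ with the two-sided sequences of at most polynomial growth. Thus $\mu=\mu^++\mu^-$, where $\mu^+,\mu^-\in\DC'$ retain the coefficients with $k\ge0$ and $k<0$, respectively. Since
\[
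P_\mu(re^{i\theta})=\sum_{k=-\infty}^{\infty}\hat\mu(k)r^{|k|}e^{ik\theta},
\]
the functions $P_{\mu^+}$ and $\conj{P_{\mu^-}}$ are analytic.

We use two standard facts. The first is that $\mu$ is the boundary value of $P_\mu$: if $\Phi$ is smooth on $\conj\DB$, then
\begin{equation}\label{eq:BoundaryValue}
\lim_{r\to1^-}\frac{1}{2\pi}\int_0^{2\pi}(\Phi P_\mu)(re^{i\theta})\diff\theta=\mu(\Phi),
\end{equation}
where $\mu$ acts on the restriction of $\Phi$ to $\TB$. Indeed, with $\Phi_r(\zeta)=\Phi(r\zeta)$, the mean on the left is $\sum_k r^{|k|}\hat\mu(k)\hat\Phi_r(-k)$. The coefficients $\hat\Phi_r(k)$ decay faster than any power, uniformly in $r\le 1$, so we may let $r\to1$ termwise. The second fact is Green's formula in complex form: if $u$ is smooth on $\DB$ and $0<r<1$, then
\begin{equation}\label{eq:Green}
\frac1\pi\int_{r\DB}\bar\partial u\diff A=\frac{1}{2\pi}\int_0^{2\pi}(zu)(re^{i\theta})\diff\theta,\qquad\bar\partial=\frac{\partial}{\partial\bar z}.
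\end{equation}

The \textit{increment} of a form $B$ on $\PC$ or $\DC_a$ is the form
\[
\Delta B(f,g)=B(zf,zg)-B(f,g).
\]
It is Hermitian if $B$ is. By the binomial theorem,
\begin{equation}\label{eq:Iterate}
\Delta^nB(f,g)=\sum_{j=0}^n(-1)^{n-j}\binom nj B(z^jf,z^jg).
\end{equation}
In particular, the Hermitian form $B_{T,e}(f,g)=\langle f(T)e,g(T)e\rangle_\HC$ on $\PC$ satisfies
\begin{equation}\label{eq:OperatorSide}
\Delta^nB_{T,e}(f,g)=\langle\beta_n(T)f(T)e,g(T)e\rangle_\HC.
\end{equation}

\section{The model theorem}\label{sec:Model}

\begin{theorem}[Rydhe]\label{thm:Model}
\begin{enumerate}[(i)]
\item For every normalized allowable $\MU\in(\DC')^m$, the operator $M_{\MU}$ is a bounded $m$-isometry, and $1$ is a cyclic unit vector for it.
\item Let $T$ be a bounded $m$-isometry on $\HC$, and $e$ a cyclic unit vector. The formula
\begin{equation}\label{eq:Tuple}
\hat\mu_n(k)=\conj{\hat\mu_n(-k)}=\langle\beta_n(T)e,T^ke\rangle_\HC,\quad k\ge0,\ 0\le n<m,
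\end{equation}
defines a normalized allowable $\MU\in(\DC')^m$, and some unitary $U:\HC\to\DC_{\MU}^2$ satisfies $T=U^*M_{\MU}U$ and $Ue=1$.
\item Two bounded $m$-isometries $T_j$ on $\HC_j$, with cyclic vectors $e_j$, $j=1,2$, have the same tuple if and only if some unitary $U:\HC_1\to\HC_2$ satisfies $T_1=U^*T_2U$ and $Ue_1=e_2$.
\end{enumerate}
\end{theorem}

We begin by moving the Dirichlet integrals to the boundary. Put $E_nf=z^nf^{(n)}/n!$ for $n\ge0$, and $E_n=0$ for $n<0$.

\begin{lemma}\label{lemma:Boundary}
For $\mu\in\DC'$, $f,g\in\DC_a$ and $n\ge0$, the limit $\DC_{\mu,n}(f,g)$ exists, and
\begin{equation}\label{eq:Boundary}
\DC_{\mu,n}(f,g)=\mu^+\big((E_nf)\,\conj g\big)+\mu^-\big(f\,\conj{E_ng}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ this is \eqref{eq:BoundaryValue}. Let $n\ge1$, and suppose first that $P_\mu$ is analytic. Write $w=1-|z|^2$ and
\[
G=\sum_{j=0}^{n-1}z^{n-1-j}\,\frac{w^j}{j!}\,\conj{g^{(j)}}.
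\]
Then $G=z^{n-1}\conj g$ on $\TB$. Because $\bar\partial w=-z$, the sum for $\bar\partial G$ telescopes, leaving
\[
\bar\partial G=\frac{w^{n-1}}{(n-1)!}\,\conj{g^{(n)}}.
\]
As $f^{(n)}P_\mu$ is analytic, \eqref{eq:Green} with $u=f^{(n)}P_\mu G$ reads
\[
\frac{1}{(n-1)!\pi}\int_{r\DB}f^{(n)}\conj{g^{(n)}}P_\mu w^{n-1}\diff A
=\frac1{2\pi}\int_0^{2\pi}\big(zf^{(n)}GP_\mu\big)(re^{i\theta})\diff\theta.
\]
By \eqref{eq:BoundaryValue}, the right-hand side tends to $\mu(z^nf^{(n)}\conj g)$. This proves \eqref{eq:Idea}.

For general $\mu$, the weight $P_{\mu^+}$ therefore contributes the first term of \eqref{eq:Boundary}. Conjugating the integral with weight $P_{\mu^-}$ interchanges $f$ and $g$ and makes the weight analytic, so $P_{\mu^-}$ contributes the second.
\end{proof}

\begin{proposition}\label{prop:Shift}
Each form $\DC_{\mu,n}$ is continuous on $\DC_a\times\DC_a$, and $\Delta\DC_{\mu,n}=\DC_{\mu,n-1}$.
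\end{proposition}

\begin{proof}
Continuity is visible in \eqref{eq:Boundary}. The product rule gives $E_n(zf)=z(E_nf+E_{n-1}f)$. Insert this in \eqref{eq:Boundary}, and use that $z\conj z=1$ on $\TB$.
\end{proof}

For any $\MU\in(\DC')^m$, the form $Q=\langle\cdot,\cdot\rangle_{\MU}$ thus has increments $\Delta^nQ=\sum_{j=n}^{m-1}\DC_{\mu_j,j-n}$. A Dirichlet integral of positive order vanishes when one argument is constant, while $\DC_{\mu,0}(f,g)=\mu(f\conj g)$. Hence
\begin{equation}\label{eq:ModelSide}
\Delta^mQ=0,\qquad\Delta^nQ(1,z^k)=\hat\mu_n(k)\quad\text{for }k\ge0,\ 0\le n<m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Model} (i)]
Boundedness is \eqref{eq:Allowable}, and $\|1\|_{\MU}^2=\hat\mu_0(0)=1$. Since $Q$ is continuous, the polynomials are dense in $\DC_{\MU}^2$, which means that $1$ is cyclic. On $\PC$ we have $B_{M_{\MU},1}=Q$, so $\beta_m(M_{\MU})=0$ by \eqref{eq:OperatorSide} and \eqref{eq:ModelSide}.
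\end{proof}

For the converse, we note that the conditions \eqref{eq:ModelSide} characterize $Q$:

\begin{lemma}\label{lemma:Uniqueness}
Let $B$ be a Hermitian form on $\PC$. If $\Delta^mB=0$, and $\Delta^nB(1,z^k)=0$ for all $k\ge0$ and $0\le n<m$, then $B=0$.
\end{lemma}

\begin{proof}
Suppose that $0\le n<m$ and $\Delta^{n+1}B=0$. Then $\Delta^nB$ is shift invariant, so $\Delta^nB(z^j,z^{j+k})=\Delta^nB(1,z^k)=0$ for $j,k\ge0$. Being Hermitian, $\Delta^nB$ vanishes. Apply this for $n=m-1,\ldots,0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Model} (ii)]
The sequence $k\mapsto\|T^ke\|^2$ has $m$th difference $\langle\beta_m(T)T^ke,T^ke\rangle=0$, so it is a polynomial in $k$. The numbers in \eqref{eq:Tuple} therefore grow at most polynomially, and they are real for $k=0$. So they define distributions $\mu_n$ with $P_{\mu_n}$ real, and $Q=\langle\cdot,\cdot\rangle_{\MU}$ is Hermitian. Also, $\hat\mu_0(0)=\|e\|^2=1$.

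By \eqref{eq:OperatorSide} and \eqref{eq:Tuple}, the form $B_{T,e}$ satisfies the same conditions \eqref{eq:ModelSide} as $Q$. Lemma \ref{lemma:Uniqueness}, applied to their difference, gives
\[
\langle f(T)e,g(T)e\rangle_\HC=\langle f,g\rangle_{\MU},\quad f,g\in\PC.
\]
Consequently $0\le\|zf\|_{\MU}^2\le\|T\|^2\|f\|_{\MU}^2$ on $\PC$, and by continuity on $\DC_a$. Thus $\MU$ is allowable. The map $f(T)e\mapsto f$, $f\in\PC$, is a well-defined isometry between dense subspaces of $\HC$ and $\DC_{\MU}^2$. It extends to a unitary $U$ with $UT=M_{\MU}U$ and $Ue=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Model} (iii)]
A unitary as in the statement preserves the numbers \eqref{eq:Tuple}. Conversely, if the tuples agree, then $B_{T_1,e_1}=B_{T_2,e_2}$ by \eqref{eq:OperatorSide} and Lemma \ref{lemma:Uniqueness}. Hence $f(T_1)e_1\mapsto f(T_2)e_2$ extends to the required unitary. The vectors $e_j$ need not have unit length here.
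\end{proof}

\section{The Agler--Stankus model}\label{sec:AS}

In the presentation of \cite[Section 4]{Rydhe}, the inner products of Agler and Stankus have the shape
\begin{equation}\label{eq:AS}
\sum_{j=0}^{m-1}b_j\big(z^jf^{(j)}\conj g\big),\quad b_j\in\DC'.
\end{equation}
So \eqref{eq:Idea} says that, for analytic weights, the building blocks of the two models agree up to a factorial. The models differ only because the derivatives in the second term of \eqref{eq:Boundary} fall on $g$.

To move them to $f$, note that $E_nz^p=\binom pnz^p$. Then \eqref{eq:Boundary} gives
\[
\DC_{\mu,n}(z^p,z^q)=\binom{\min(p,q)}{n}\hat\mu(q-p),
\]
which is the general term of the series in \cite[Lemma 3.2]{Rydhe}. With $k=q-p$, Vandermonde's identity reads $\binom qn=\sum_{j=0}^n\binom pj\binom{k}{n-j}$, where $\binom ki=k(k-1)\cdots(k-i+1)/i!$. Comparing values on monomials, we find that $\langle f,g\rangle_{\MU}$ equals \eqref{eq:AS} for
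\[
j!\,\hat b_j(k)=
\begin{cases}
\hat\mu_j(k),&k\ge0,\\
\sum_{n=j}^{m-1}\binom{k}{n-j}\hat\mu_n(k),&k<0.
\end{cases}
\]
The case $m=2$ is the relation from \cite{AS} recorded in \cite[Section 4]{Rydhe}.

\section{Concluding remarks}\label{sec:Remarks}

The two constructions in Theorem \ref{thm:Model} are inverse to each other, as asserted in \cite[Section 1]{Rydhe}. Indeed, if $\MU$ is allowable, then the forms $\Delta^nQ$ are Hermitian, so
\[
\hat\mu_n(-k)=\Delta^nQ(z^k,1)=\conj{\Delta^nQ(1,z^k)}=\conj{\hat\mu_n(k)},\quad k\ge 0.
\]
Together with \eqref{eq:OperatorSide} and \eqref{eq:ModelSide}, this shows that the tuple of $(M_{\MU},1)$ is $\MU$.

Finally, the representation of the inner product does not depend on $T$ being bounded. Let $B$ be any positive semi-definite form on $\PC$ with $\Delta^mB=0$. Then $B(z^k,z^k)$ is a polynomial in $k$. By \eqref{eq:Iterate} and the Cauchy--Schwarz inequality, the numbers $\hat\mu_n(k)=\conj{\hat\mu_n(-k)}=\Delta^nB(1,z^k)$ define distributions, and Lemma \ref{lemma:Uniqueness} gives $B=\langle\cdot,\cdot\rangle_{\MU}$ on $\PC$. Boundedness of the shift is needed only for the upper bound in \eqref{eq:Allowable}.

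\begin{thebibliography}{9}

\bibitem{Agler}
J.~Agler, \textit{A disconjugacy theorem for Toeplitz operators}, Amer. J. Math. \textbf{112} (1990), 1--14.

\bibitem{AS}
J.~Agler and M.~Stankus, \textit{$m$-isometric transformations of Hilbert space, I}, Integral Equations Operator Theory \textbf{21} (1995), 383--429.

\bibitem{CGR}
S.~Chavan, R.~Gupta and Md.~R.~Reza, \textit{Dirichlet-type spaces on the unit ball and joint $2$-isometries}, arXiv:2001.09616.

\bibitem{GGR}
S.~Ghara, R.~Gupta and Md.~R.~Reza, \textit{Analytic $m$-isometries and weighted Dirichlet-type spaces}, J. Operator Theory \textbf{88} (2022), 445--477; arXiv:2002.05470.

\bibitem{GGR2}
S.~Ghara, R.~Gupta and Md.~R.~Reza, \textit{A local Douglas formula for higher order weighted Dirichlet-type integrals}, arXiv:2207.02525.

\bibitem{KR}
A.~Kujur and Md.~R.~Reza, \textit{Higher order weighted Dirichlet type spaces with poly-superharmonic weights and Dirichlet type operators of finite order}, arXiv:2509.19714.

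\bibitem{Richter}
S.~Richter, \textit{A representation theorem for cyclic analytic two-isometries}, Trans. Amer. Math. Soc. \textbf{328} (1991), 325--349.

\bibitem{Rydhe}
E.~Rydhe, \textit{Cyclic $m$-isometries, and Dirichlet type spaces}, J. Lond. Math. Soc. (2) \textbf{99} (2019), 733--756; arXiv:1803.01133.

\end{thebibliography}

\end{document}
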